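\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\bH{\mathbf H}
\def\bA{\mathbf A}
\def\bB{\mathbf B}
\def\bP{\mathbf P}
\def\bV{\mathbf V}
\def\bL{\mathbf L}
\def\cB{\mathcal B}
\def\cI{\mathcal I}
\def\cO{\mathcal O}
\def\cQ{\mathcal Q}
\def\cW{\mathcal W}
\def\fa{\mathfrak a}
\def\fg{\mathfrak g}
\def\fh{\mathfrak h}
\def\fk{\mathfrak k}
\def\fm{\mathfrak m}
\def\ft{\mathfrak t}
\def\ch{\mathrm{ch}}
\def\cw{\mathrm{cw}}

\begin{document}
\pagestyle{plain}

\title{A Borel model for chiral equivariant cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
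Chiral equivariant cohomology attaches a vertex algebra to a smooth action of a compact connected Lie group $G$. It is defined through differential forms, and Linshaw asked for a topological construction valid for all $G$-spaces. We give one. For a torus, it is the cohomology of a classifying space of polynomial paths in the action groupoid. For general $G$ it is assembled from such spaces, with the chiral point algebras of the simple factors as coefficients. This determines the theory for every $G$ and every $G$-manifold in terms of those coefficients. We deduce a localization theorem for all compact connected groups, and a chiral form of Quillen's description of the spectrum for tori.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a compact connected Lie group $G$ acts on a manifold $M$, there are two ways to obtain the equivariant cohomology $H^*_G(M)$. Borel's way is topological, and takes the cohomology of $(M\times EG)/G$. Cartan's way uses the basic elements of $W(\fg)\otimes\Omega(M)$, where $W(\fg)$ is the Weil algebra. The equivariant de Rham theorem says that they agree \cite{GS}.

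Lian, Linshaw and Song \cite{LL,LLSII,LLSIII} found a vertex algebra version of Cartan's construction. They replace $W(\fg)$ by the semi-infinite Weil complex $\cW(\fg)$ of \cite{FF}, and $\Omega(M)$ by the subalgebra $\cQ'(M)$ that it generates in the chiral de Rham complex of \cite{MSV}. The result is a vertex algebra $\bH^*_G(\cQ'(M))$, which we denote by $\bH^*_G(M)$. It is graded by degree and weight, and its weight zero part is $H^*_G(M)$. In \cite{LLSIII} it was computed for homogeneous spaces, for simple groups, and in some further cases, always in terms of the point algebras $\bH^*_K(pt)$ of normal subgroups $K$. It was also shown there to separate actions which $H^*_G$ cannot. Linshaw \cite{L} studied the point algebra of $SU(2)$, and posed the problem of finding the counterpart of Borel's construction: a theory defined for all topological $G$-spaces which agrees with $\bH^*_G$ on manifolds. We construct such a theory for every $G$, and prove the corresponding de Rham theorem.

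Suppose first that $G=T$ is a torus acting on a space $Y$. The Borel construction is the classifying space of the groupoid in which an arrow $y\to y'$ is an element $g\in T$ with $gy=y'$. We enlarge this groupoid. An arrow is now a \emph{polynomial map} $g:\Z\to T$ such that $g(n)y=y'$ for all $n$. The affine substitutions $n\mapsto an+b$ act on the classifying space, of which a precise model is given in Section \ref{sec:paths}. On its cohomology, $n\mapsto 2n$ has eigenvalues $2^w$, which define a weight grading. The substitution $n\mapsto n+1$ is the exponential of a derivation $\partial$ of weight one. This gives an abelian vertex algebra $\bA^*_T(Y)$. Theorem \ref{torus} states that $\bH^*_T(M)\cong\bA^*_T(M)$ for every $T$-manifold $M$.

In general, up to a finite covering, $G=T\times G_1\times\cdots\times G_r$ with the $G_i$ simple. For $I\subset\{1,\dots,r\}$ put $G_I=\prod_{i\in I}G_i$. Let $\bA^*_G(X)$ be obtained by applying $\bA^*_T$ to the ordinary Borel construction of $X$ for $G_1\times\cdots\times G_r$. Our main result, Theorem \ref{main}, is a natural isomorphism
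\begin{equation}\label{intro}
\bH^*_G(M)\ \cong\ \bigoplus_{I}\Big(\bigotimes_{i\in I}\bH^*_{G_i}(pt)_+\Big)\otimes \bA^*_{G/G_I}(M^{G_I}),
\end{equation}
where $+$ denotes the part of positive weight. The right side makes sense for every topological $G$-space, and carries an explicit vertex algebra structure which (\ref{intro}) respects. No compactness or finiteness hypothesis on $M$ is needed.

Section \ref{sec:app} gives three consequences for compact manifolds. First, a map induces an isomorphism on $\bH^*_G$ exactly when it does so on the classical equivariant cohomology of the $2^r$ fixed sets $M^{G_I}$. Second, the localization theorem to $M^G$, which fails classically for nonabelian groups, holds in the chiral theory for every $G$. Third, for a torus the complex points of the spectrum of $\bH^{ev}_T(M)$ are the arcs on the spectrum of $H^{ev}_T(M)$.

One part of Linshaw's problem remains. He expected a Borel model to include a topological description of the point algebra. We obtain one for tori, but for simple groups the point algebra enters (\ref{intro}) as a coefficient, and we do not describe it further. Coefficients of some kind are unavoidable: $\bH^*_{SU(2)}(pt)$ has classes of negative degree \cite{L}, so it is not the cohomology of a space.

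Several ingredients come from earlier work. The small Weil model for tori is from \cite{LL,LLSII}. Homotopy invariance, the use of Mayer--Vietoris sequences, and the vanishing theorem for orbits are from \cite{LLSIII}; we include short proofs in the form we need. Polynomial functions on isotropy algebras appear as coefficients in the theory of assignments \cite{GGK,GSZ}. In a different setting, Joyce \cite{J} obtains the translation operator of a vertex algebra from the classifying space of central automorphisms.

\section{The chiral de Rham model}

Lie algebras are complexified, cohomology has complex coefficients, and brackets are super brackets. Manifolds are smooth and second countable. We write $a(z)=\sum a(n)z^{-n-1}$ for vertex operators and $V[w]$ for the part of weight $w$. An abelian vertex algebra is the same as a supercommutative algebra with a derivation $\partial$. We follow the conventions of \cite{L}.

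Fix a basis $\xi_i$ of $\fg$, with $[\xi_i,\xi_j]=f^k_{ij}\xi_k$; repeated indices are summed. The vertex algebra $\cW(\fg)$ has generators $b^\xi,\beta^\xi$ for $\xi\in\fg$ and $c^\chi,\gamma^\chi$ for $\chi\in\fg^*$. Their degrees are $-1,-2,1,2$, their weights are $1,1,0,0$, and their nonzero brackets are
$$[b^\xi(n),c^\chi(k)]=[\beta^\xi(n),\gamma^\chi(k)]=\chi(\xi)\,\delta_{n+k,-1}.$$
We write $b_i,\beta_i,c^i,\gamma^i$ for the generators attached to the basis and its dual. The differential satisfies
$$db^\xi=\Theta^\xi=\ :b^{[\xi,\xi_i]}c^i:-:\beta^{[\xi,\xi_i]}\gamma^i:,$$
$$dc^k=\gamma^k-\tfrac12f^k_{ij}c^ic^j,\qquad d\beta_j=-b_j+f^k_{ij}c^i\beta_k.$$
The operators $\iota_\xi(n)$ and $L_\xi(n)$ on $\cW(\fg)$ are $b^\xi(n)$ and $\Theta^\xi(n)$.

The abelian vertex algebra $\cQ'(M)$ is given on a coordinate chart $U$ by
$$\cQ'(U)=\Omega(U)[\partial^kx^\mu,\partial^kdx^\mu\mid k\geq1],$$
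where $\partial$ has degree $0$ and weight $1$, and commutes with $d$. Each weight space of $\cQ'(M)$ is the space of sections of a vector bundle, and $\cQ'$ is a contravariant functor \cite{LLSII}. If $G$ acts on $M$, the contractions and Lie derivatives extend to derivations $\iota_\xi(n)$, $L_\xi(n)$ for $n\geq0$. For $X=\iota_\xi$ or $L_\xi$ and $\omega\in\Omega(M)$, they are given by
$$X(n)\,\partial^k\omega=\frac{k!}{(k-n)!}\,\partial^{k-n}X\omega\quad(n\leq k),\qquad X(n)\,\partial^k\omega=0\quad(n>k).$$

We use the same symbols for the total operators on $\cW(\fg)\otimes\cQ'(M)$. We have $[d,\iota_\xi(n)]=L_\xi(n)$. These operators are modes of fields in the tensor product of $\cW(\fg)$ with the full chiral de Rham complex, so
\begin{equation}\label{comm}
[X(n),a(k)]=\sum_{j\geq0}\binom nj\big(X(j)a\big)(n+k-j).
\end{equation}

\begin{defn}
Let $C_G(M)\subset\cW(\fg)\otimes\cQ'(M)$ be the differential vertex subalgebra killed by $\iota_\xi(n)$ and $L_\xi(n)$ for all $\xi\in\fg$ and $n\geq0$. Its elements are called \emph{basic}, and its cohomology is $\bH^*_G(M)$.
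\end{defn}

The weight zero part of $C_G(M)$ is the classical Weil model. The complex depends only on the action of $\fg$. We may therefore pass to the covering of $G$ by the product of its connected center and its simple normal subgroups, and assume throughout that
$$G=T\times G',\qquad G'=G_1\times\cdots\times G_r.$$
If $G=K\times L$ and $K$ acts trivially on $M$, the definition gives
\begin{equation}\label{split}
C_G(M)=C_K(pt)\otimes C_L(M).
\end{equation}

For a torus, $\cW(\ft)=\langle\beta,b\rangle\otimes\langle\gamma,c\rangle$ as a complex, where angle brackets denote generated subalgebras. The operators $\iota_\xi(n),L_\xi(n)$ with $n\geq0$ act trivially on the first factor, whose cohomology is $\C$ because $d\beta=-b$. Hence $\bH^*_T(M)$ is computed by the abelian subalgebra
\begin{equation}\label{small}
D_T(M)=\big(\langle\gamma,c\rangle\otimes\cQ'(M)\big)\cap C_T(M).
\end{equation}
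In particular $\bH^*_T(pt)=\C[\partial^k\gamma^i\mid k\geq0]=\cO(J_\infty\ft)$, the ring of polynomial functions on the arc space $J_\infty\ft=\ft[[t]]$. Here $\partial^k\gamma^\chi$ is the function $p\mapsto\chi(p^{(k)}(0))$.

By a \emph{theory} on $G$-manifolds we mean a contravariant functor to graded vector spaces with three properties. It is invariant under smooth equivariant homotopy, it has natural Mayer--Vietoris sequences for pairs of invariant open sets, and it takes countable disjoint unions to products. For functors graded by weight, the last condition is imposed in each weight. A \emph{morphism} of theories is a natural transformation which commutes with the connecting maps. The following standard principle is proved in the Appendix.

\begin{lemma}\label{compare}
For any compact Lie group $G$, a morphism of theories which is bijective on all orbits $G/H$ is bijective on all $G$-manifolds. The same holds within the class of manifolds whose stabilizers lie in a given closed normal subgroup.
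\end{lemma}

\begin{lemma}
$\bH^*_G$ is a theory.
\end{lemma}

\begin{proof}
In each degree and weight, $\cW(\fg)\otimes\cQ'(M)$ is the space of sections of a vector bundle of finite rank, and being basic is a local condition. This gives the statement on disjoint unions. Multiplication by an invariant function preserves $C_G(M)$, so invariant partitions of unity give the Mayer--Vietoris sequence.

Let $s$ be the coordinate on $\R$. The ideal of $\cQ'(M\times\R)$ generated by $\partial^ks$ and $\partial^kds$ for $k\geq1$ is stable under $d$, $\iota_\xi(n)$ and $L_\xi(n)$. The quotient consists of the differential forms on $\R$ with values in $\cQ'(M)$. Passing to this quotient and integrating over $[0,1]$ gives a homotopy between the restrictions to $s=0$ and $s=1$. It preserves basic elements.
\end{proof}

\section{A vanishing theorem}

The result of this section is due to Lian, Linshaw and Song in the case $M=G/H$, and we follow their method of correcting a contracting homotopy \cite{LLSIII}.

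\begin{thm}\label{vanish}
Let $H\subset G$ be a closed subgroup such that $\fh$ contains no nonzero ideal of $\fg$. If $M$ admits a smooth equivariant map to $G/H$, then $\bH^*_G(M)[w]=0$ for all $w>0$.
\end{thm}

\begin{proof}
We first construct $\alpha\in\cW(\fg)\otimes\cQ'(M)$, of degree $-2$ and weight $2$, such that
\begin{equation}\label{alpha}
\iota_\xi(n)\alpha=0,\qquad L_\xi(n)\alpha=\delta_{n,1}\,\beta^\xi\qquad(\xi\in\fg,\ n\geq0).
\end{equation}
These conditions are preserved by pullback, so we may take $M=G/H$.

Choose an $H$-stable decomposition $\fg=\fh\oplus\fm$ defined over $\R$, and a basis adapted to it. The kernel of the action of $\fh$ on $\fm$ is an ideal of $\fg$, hence zero. So the form $-\mathrm{tr}_\fm(\mathrm{ad}\,\xi\ \mathrm{ad}\,\eta)$ is positive definite on the real Lie algebra of $H$. Let $\eta_a$ be an orthonormal basis for it, and put
$$\alpha_0=-\sum_a\sum_{\xi_j\in\fm}:\beta^{\eta_a}\beta^{[\eta_a,\xi_j]}\gamma^j:.$$
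This element is $H$-invariant. On polynomials in the undifferentiated generators $\beta_i,\gamma^i$, the operator $\Theta^\xi(1)$ acts by the double contraction
$$\Theta^{\xi_l}(1)=f^k_{li}\,\frac{\partial^2}{\partial\gamma^k\,\partial\beta_i}.$$
Let $\xi\in\fh$. Since $[\xi,\fh]\subset\fh$, the factor $\beta^{\eta_a}$ cannot be contracted with $\gamma^j$. Therefore
$$\Theta^\xi(1)\alpha_0=-\sum_a\mathrm{tr}_\fm(\mathrm{ad}\,\xi\ \mathrm{ad}\,\eta_a)\,\beta^{\eta_a}=\beta^\xi\qquad(\xi\in\fh).$$

Let $\alpha_1\in\cW(\fg)\otimes C^\infty(G/H)$ be the invariant element with value $\alpha_0$ at the base point. The value of $L_\xi(1)\alpha_1$ at $x$ has the form $\beta^{\Phi_x(\xi)}$, where $\Phi_x\in\mathrm{End}(\fg)$ is the identity on the isotropy algebra $\fg_x$. Hence there is a unique $\fg$-valued one-form $\theta$ with $\iota_\xi\theta=\xi-\Phi(\xi)$, and it is equivariant. Writing $\theta=\xi_i\theta^i_\mu dx^\mu$ locally, set
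$$\alpha=\alpha_1+\beta_i\otimes\theta^i_\mu\,\partial x^\mu.$$
Then $\alpha$ is $G$-invariant and $L_\xi(1)\alpha=\beta^\xi$. For $n\geq2$ we have $L_\xi(n)\alpha=0$, since there are no elements of negative degree and weight at most zero. Finally $\iota_\xi(n)\alpha=0$, since $\alpha$ does not involve $c$ and its components in $\cQ'$ have degree zero. This proves (\ref{alpha}).

Next we contract the two tensor factors. The formulas for $d$ give
$$d(\beta_i\partial c^i)=\ :\beta_i\partial\gamma^i:-:b_i\partial c^i:,$$
which is the Virasoro element of $\cW(\fg)$. Thus for
$$h_\cW=(\beta_i\partial c^i)(1)=\sum_k k\,\beta_i(k)c^i(-k-1),$$
the bracket $[d,h_\cW]$ is the weight operator, and $[b^\xi(n),h_\cW]=n\beta^\xi(n)$. On $\cQ'(M)$, let $h_M$ be the derivation of degree $-1$ with $h_M(dF)=wF$ for every $F$ of degree zero and weight $w$. Locally it sends $\partial^kdx^\mu$ to $k\partial^kx^\mu$. Again $[d,h_M]$ is the weight operator. Also $[\iota_\xi(n),h_M]=0$, because it is a derivation of degree $-2$ of an algebra locally generated in degrees $0$ and $1$.

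By (\ref{comm}) and (\ref{alpha}), we have $[\iota_\xi(n),\alpha(1)]=0$ and $[L_\xi(n),\alpha(1)]=n\beta^\xi(n)$. It follows that
$$h=h_\cW+h_M-[d,\alpha(1)]$$
anticommutes with every $\iota_\xi(n)$, $n\geq0$, and that $[d,h]$ is the total weight operator. Let $a$ be a basic cocycle of weight $w>0$. Then $d(ha)=wa$ and $\iota_\xi(n)ha=0$. Moreover $L_\xi(n)ha=\iota_\xi(n)d(ha)=0$. So $ha$ is basic, and $a$ is exact.
\end{proof}

\section{Polynomial paths}\label{sec:paths}

In this section there are no smoothness assumptions. For a compact Lie group $H$ acting on a space $Y$, the nerve of the action groupoid is the simplicial space
$$N_n(H,Y)=(H^{n+1}\times Y)/H\cong H^n\times Y.$$
Let $\cB(H,Y)$ be the diagonal of its singular bisimplicial set. Thus an $n$-simplex of $\cB(H,Y)$ is a continuous map $\Delta^n\to N_n(H,Y)$. This is the bar model of the Borel construction. It is functorial in the pair $(H,Y)$, and its cohomology is $H^*_H(Y)$.

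For $m\geq0$, let $T_m\cong T^{m+1}$ be the group of maps $g:\Z\to T$ of the form
$$g(n)=\prod_{j=0}^m g_j^{\binom nj},\qquad g_j\in T.$$
These are the maps whose finite difference of order $m+1$ is trivial. For a closed subgroup $K\subset T$, let $T^K_m\cong T\times K^m$ be the subgroup of maps which are constant modulo $K$. Its Lie algebra is
$$\ft^K_m=\ft\oplus\fk t\oplus\cdots\oplus\fk t^m\subset\ft[t].$$
The formulas
$$(\delta g)(n)=g(2n),\qquad(\sigma g)(n)=g(n+1)$$
define endomorphisms of $T^K_m$, and $\sigma\delta=\delta\sigma^2$.

Let $Y$ be a $T$-space, and let $T_m$ act on it through $g(0)$. For closed subgroups $K\subset K'\subset T$, put
$$Z_m(K,K')=\cB(T^K_m,Y^{K'})\subset\cB(T_m,Y).$$
If $g\in T^K_m$ and $y\in Y^{K'}$, then $g(n)y$ is independent of $n$. Hence $\delta$ and $\sigma$, together with the identity of $Y$, act on each $Z_m(K,K')$, compatibly with inclusions.

\begin{defn}
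The \emph{chiral Borel construction} of $Y$ is the increasing sequence of simplicial sets
$$\cB_m(Y)=\bigcup_K Z_m(K,K),\qquad m\geq0,$$
where $K$ runs over the subtori of $T$.
\end{defn}

Note that $\cB_0(Y)$ is the ordinary Borel construction. The pieces for $K_0,\dots,K_p$ intersect in $Z_m(K_0\cap\cdots\cap K_p,\ K_0\cdots K_p)$. The \v Cech resolution therefore gives a first quadrant spectral sequence
\begin{equation}\label{cech}
E_1^{p,q}=\prod_{K_0,\dots,K_p}H^q\big(Z_m(K_0\cap\cdots\cap K_p,\ K_0\cdots K_p)\big)\ \Rightarrow\ H^{p+q}(\cB_m(Y)).
\end{equation}

\begin{lemma}\label{weights}
On $H^q(\cB_m(Y))$, the operator $\sigma^*-1$ is nilpotent, and $\delta^*$ is killed by a polynomial whose roots lie in $\{2^w\mid w\geq0\}$. The order of nilpotence and the polynomial can be chosen to depend only on $m$ and $q$. Let $H^q(\cB_m(Y))[w]$ be the generalized eigenspace of $\delta^*$ for $2^w$. Then restriction
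$$H^q(\cB_{m+1}(Y))[w]\to H^q(\cB_m(Y))[w]$$
is bijective for $m\geq w$.
\end{lemma}

\begin{proof}
By (\ref{cech}) it suffices to prove the same statements for each $Z_m(K,K')$. The group $T^K_m$ acts on $Y^{K'}$ through the connected group $T$. So the Serre spectral sequence of $Z_m(K,K')$ has
$$E_2=\C[\ft^K_m]\otimes H^*(Y^{K'}),$$
with linear functions in degree two. The operators $\delta^*$ and $\sigma^*$ act on the first factor only, through the substitutions $p(t)\mapsto p(2t)$ and $p(t)\mapsto p(t+1)$.

Give weight $j$ to the coordinates dual to $\fk t^j$. Then $\delta^*$ acts on polynomials of weight $w$ by $2^w$, and $\sigma^*-1$ strictly raises weight. A polynomial of degree $e$ has weight at most $me$. Finally, passing from $m$ to $m+1$ adds only coordinates of weight $m+1$. All the statements follow.
\end{proof}

\begin{defn}
Let $\bA^*_T(Y)=\bigoplus_{w\geq0}\bA^*_T(Y)[w]$, where $\bA^*_T(Y)[w]=H^*(\cB_m(Y))[w]$ for any $m\geq w$. We equip it with the cup product and the operator $\partial=\log\sigma^*$.
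\end{defn}

Weights add under the cup product, because $\delta^*$ is a ring endomorphism. Since $\sigma^*$ is a ring automorphism which is unipotent in each degree, $\partial$ is a derivation. The relation $\sigma\delta=\delta\sigma^2$ gives $\delta^*\partial=2\partial\delta^*$, so $\partial$ raises weight by one. Thus $\bA^*_T(Y)$ is an abelian vertex algebra, and its weight zero part is $H^*_T(Y)$.

\begin{lemma}\label{axioms}
The functor $\bA^*_T$ has the following properties.
\begin{enumerate}[(a)]
\item Let $n\leq\infty$. Suppose that a $T$-map $Y'\to Y$ induces bijections $H^q_T(Y^K)\to H^q_T(Y'^K)$ for all subtori $K$ and all $q\leq n$. Then it induces bijections on $\bA^q_T$ for $q<n$.
\item There are Mayer--Vietoris sequences, and spectral sequences, for finite invariant open covers. In each weight, disjoint unions are taken to products.
\item If $T$ acts trivially on a space $B$ with finite Betti numbers, then $\bA^*_T(B\times Y)=H^*(B)\otimes\bA^*_T(Y)$. Here $H^*(B)$ has weight zero and is killed by $\partial$.
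\end{enumerate}
\end{lemma}

\begin{proof}
We have $H^*(Z_m(K,K'))=H^*_T(Y^{K'})\otimes H^*(BK^m)$, and the groups $K'$ in (\ref{cech}) are subtori. Applying (\ref{cech}) to the mapping cone proves (a).

Given an invariant open cover $\{U_j\}$, consider the inclusion $\bigcup_j\cB_m(U_j)\subset\cB_m(Y)$. Its intersection with any $Z_m(K,K')$ is a cohomology isomorphism, by the theorem on small simplices applied in each degree of the nerve. By (\ref{cech}), so is the inclusion itself. This gives the Mayer--Vietoris sequences. Disjoint unions are taken by $\cB_m$ to disjoint unions. By the uniformity in Lemma \ref{weights}, taking the part of weight $w$ is exact and commutes with products. This proves (b).

For (c), note that $\cB_m(B\times Y)$ is the product of $\cB_m(Y)$ with the singular set of $B$.
\end{proof}

In particular $\bA^*_T$ is invariant under weak equivariant homotopy equivalence, and it restricts to a theory on $T$-manifolds.

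\section{The case $G=T$}

We recall the classical Chern--Weil map in simplicial form \cite{D}. For a simplicial set $S$, let $\Omega(S)$ be the algebra of compatible families of smooth forms on the simplices of $S$. It computes the cohomology ring of $S$, and restriction to a simplicial subset is surjective.

Let $H$ be a compact abelian Lie group acting on a manifold $N$. The smooth simplices form a subset $\cB^\infty(H,N)\subset\cB(H,N)$ with the same cohomology. The principal $H$-bundle
$$\Delta^n\times H^{n+1}\times N\to\Delta^n\times N_n(H,N)$$
has the connection $\sum s_j\vartheta_j$. Here the $s_j$ are barycentric coordinates, and $\vartheta_j$ is the Maurer--Cartan form of the $j$th factor, normalized by $\iota_\xi\vartheta_j=\xi$. A basic element of $W(\fh)\otimes\Omega(N)$ thus gives a form on the base, which we pull back along the graph of each smooth $n$-simplex. We obtain a map of differential graded algebras
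$$\cw:(W(\fh)\otimes\Omega(N))_{bas}\to\Omega(\cB^\infty(H,N)).$$
It is natural in the pair $(H,N)$. By the equivariant de Rham theorem it is a quasi-isomorphism. Indeed, on an orbit $H/H'$ it induces the Chern--Weil isomorphism $\C[\fh']\cong H^*(BH')$, and Lemma \ref{compare} applies.

\begin{thm}\label{torus}
For every $T$-manifold $M$ there is a natural isomorphism of vertex algebras $\bH^*_T(M)\cong\bA^*_T(M)$. It preserves degree and weight, and is a morphism of theories.
\end{thm}

\begin{proof}
We construct a map from the complex $D_T(M)$ of (\ref{small}). For $K\subset K'$, define a map of differential graded algebras
$$\rho_{K,K'}:\langle\gamma,c\rangle\otimes\cQ'(M)\to W(\ft^K_m)\otimes\Omega(M^{K'})$$
as follows. It sends $\partial^kc^\chi$ and $\partial^k\gamma^\chi$ to the generators of degrees one and two attached to the linear form $p\mapsto\chi(p^{(k)}(0))$ on $\ft^K_m$. On $\cQ'(M)$, it is restriction to $M^{K'}$ followed by projection onto weight zero.

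We claim that if $\xi t^n\in\ft^K_m$, then $\rho_{K,K'}$ intertwines $\iota_\xi(n)$ with contraction by $\xi t^n$. On the first factor this is the formula $b^\xi(n)\partial^kc^\chi=k!\,\delta_{n,k}\,\chi(\xi)$. On the second factor it is clear for $n=0$. For $n>0$ we have $\xi\in\fk$, so $\iota_\xi(n)$ vanishes on $\cQ'(M^{K'})$, while $\xi t^n$ acts trivially on $M^{K'}$. This proves the claim, and the corresponding statement for Lie derivatives follows by bracketing with $d$. The subgroup $K^m\subset T^K_m$ acts trivially on the target, and $T$ is connected. Hence $\rho_{K,K'}$ takes basic elements to basic elements.

Let $\cB^\infty_m(M)\subset\cB_m(M)$ consist of the smooth simplices. It has the same cohomology, by (\ref{cech}). An element $a\in D_T(M)$ gives a form $\cw(\rho_{K,K}a)$ on each of its pieces. By naturality of $\cw$, the forms for $K_0$ and $K_1$ both restrict to $\cw(\rho_{K_0\cap K_1,K_0K_1}a)$ on the intersection. They therefore glue, and we obtain maps of differential graded algebras
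$$\cw_m:D_T(M)\to\Omega(\cB^\infty_m(M)),$$
which are natural in $M$ and compatible as $m$ varies.

Let $a$ have weight $w$. Only those terms of $a$ whose weight lies entirely in $\langle\gamma,c\rangle$ survive under $\rho_{K,K}$. Naturality of $\cw$ for the endomorphism $\delta$ then gives
$$\delta^*\cw_m(a)=2^w\cw_m(a).$$
Let $\partial_W$ be the derivation of $W(\ft^K_m)$ dual to $d/dt$. It is nilpotent in each degree, and $\sigma$ acts on $W(\ft^K_m)$ by $e^{\partial_W}$. Since $\partial$ maps $\cQ'(M)$ into positive weight, we have $\rho_{K,K}\partial=\partial_W\rho_{K,K}$. Hence
$$\sigma^*\cw_m(a)=\sum_{k\geq0}\frac1{k!}\,\cw_m(\partial^ka),$$
and the sum is finite. So the maps $\cw_m$ induce a ring homomorphism $\bH^*_T(M)\to\bA^*_T(M)$ which preserves weight and commutes with $\partial$. As it comes from natural maps of complexes, it is a morphism of theories.

By Lemma \ref{compare}, it remains to treat an orbit $M=T/H$. Let $K$ be the identity component of $H$, and write $T=K\times S$. Then $\cB_m(M)=Z_m(K,K)$, so we must show that $\rho_{K,K}$ is a quasi-isomorphism on basic elements in weights at most $m$. We have $D_T(M)=\cO(J_\infty\fk)\otimes D_S(M)$, and $\rho_{K,K}$ is the tensor product of two maps. The first is the restriction
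$$\cO(J_\infty\fk)\to\C[\fk\oplus\fk t\oplus\cdots\oplus\fk t^m],$$
which is bijective in weights at most $m$. The second is the projection of $D_S(M)$ onto weight zero. It is a quasi-isomorphism by Theorem \ref{vanish}, because $S$ acts transitively with finite stabilizers.
\end{proof}

The last step also shows that
\begin{equation}\label{orbit}
\bH^*_T(T/H)=\cO(J_\infty\fh),
\end{equation}
and that the map from $\bH^*_T(pt)$ is restriction of functions.

\section{The general case}

Embed each $G_i$ in a unitary group $U(n_i)$. Let $E_{i,\nu}$ be the Stiefel manifold of $n_i$-frames in $\C^{n_i+\nu}$, which is $2\nu$-connected. Put $E_\nu=\prod_iE_{i,\nu}$ and $E=\prod_i\bigcup_\nu E_{i,\nu}$, with $T$ acting trivially. For a $G$-space $X$, define
$$\bA^*_G(X)=\bA^*_T\big((X\times E)/G'\big).$$
Its weight zero part is $H^*_G(X)$. The fixed set of $K\subset T$ in $(X\times E)/G'$ is $(X^K\times E)/G'$. If $G_i$ acts trivially on $X$, Lemma \ref{axioms}(c) gives
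\begin{equation}\label{kunneth}
\bA^*_G(X)=H^*(BG_i)\otimes\bA^*_{G/G_i}(X).
\end{equation}

There is no homomorphism from $\cW(\fg_i)$ to a nonzero abelian vertex algebra, so the construction of the previous section does not extend directly. We first remove the factors $\cW(\fg_i)$.

\begin{lemma}\label{free}
Let $N$ be a $G$-manifold all of whose stabilizers lie in $T$. Then pullback $C_T(N/G')\to C_G(N)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
By Lemma \ref{compare}, we may take $N=(T/H)\times G'$. Write $T=K\times S$, where $K$ is the identity component of $H$. By (\ref{split}), the map is the tensor product of the identity of $C_K(pt)$ with $C_S(T/H)\to C_{S\times G'}(N)$. Both actions in the latter map are transitive with finite stabilizers. By Theorem \ref{vanish}, both complexes have cohomology $\C$, spanned by the unit.
\end{proof}

It would not be enough to assume that $G'$ acts freely. For example, let $H$ be a diagonal circle in $G=S^1\times SU(2)$. Then $\bH^*_G(G/H)$ has no classes of positive weight, although $(G/H)/G'$ is a point.

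Write
$$\bH^*_{G_i}(pt)=H^*(BG_i)\oplus\bP_i,$$
where $\bP_i$ is the part of positive weight, and let $\epsilon_i$ be the projection onto $H^*(BG_i)$.

\begin{lemma}\label{character}
There is a morphism of theories $\ch_G:\bH^*_G\to\bA^*_G$, consisting of graded vertex algebra homomorphisms, with the following properties.
\begin{enumerate}[(a)]
\item If $G_i$ acts trivially on $M$, then $\ch_G=\epsilon_i\otimes\ch_{G/G_i}$ under (\ref{split}) and (\ref{kunneth}). In particular $\epsilon_i$ is a vertex algebra homomorphism, and $\bP_i$ is an ideal.
\item If $H$ contains none of the $G_i$, then $\ch_G$ is bijective on $G/H$.
\end{enumerate}
\end{lemma}

\begin{proof}
The stabilizers of $M\times E_\nu$ lie in $T$. Put $Y_\nu=(M\times E_\nu)/G'$. Lemma \ref{free} and Theorem \ref{torus} give homomorphisms
$$\bH^*_G(M)\to\bH^*_G(M\times E_\nu)\xleftarrow{\ \sim\ }\bH^*_T(Y_\nu)\xrightarrow{\ \sim\ }\bA^*_T(Y_\nu)\leftarrow\bA^*_G(M).$$
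All are morphisms of theories, and they are compatible with the inclusions $E_\nu\subset E_{\nu+1}$. By Lemma \ref{axioms}(a), the last is bijective in degrees below $2\nu$. We define $\ch_G$ in each degree by taking $\nu$ large. It preserves every product $a(n)b$, since this can be checked for a single large $\nu$.

To prove (a), it suffices to consider classes $v\otimes1$ and $1\otimes a$, because $v\otimes a$ is their Wick product. The chain of maps for $G/G_i$ pulls back to the chain for $G$, so $\ch_G(1\otimes a)=1\otimes\ch_{G/G_i}(a)$. By Lemma \ref{free} and Theorem \ref{torus} for the trivial torus, $\bH^*_{G_i}(E_{i,\nu})=H^*(E_{i,\nu}/G_i)$ lies in weight zero. The image of $v$ in it is therefore represented by an ordinary closed form in the class $\epsilon_i(v)$. The pullback of this form to $Y_\nu$ represents the image of $v\otimes1$, and $\cw_m$ takes it to its de Rham class. Hence $\ch_G(v\otimes1)=\epsilon_i(v)\otimes1$.

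For (b), let $K$ be the identity component of $H\cap T$. Write $T=K\times S$ and $L=S\times G'$. The group $L$ acts transitively on $G/H$, and its isotropy algebra contains no nonzero ideal. By (\ref{split}) and Theorem \ref{vanish}, the first map of the chain is
$$\cO(J_\infty\fk)\otimes H^*_L(G/H)\to\cO(J_\infty\fk)\otimes H^*_L(G/H\times E_\nu).$$
This is bijective in degrees below $2\nu$.
\end{proof}

For $I\subset[r]=\{1,\dots,r\}$, put
$$X^I=X^{G_I},\qquad\bV_I=\bigotimes_{i\in I}\bH^*_{G_i}(pt),\qquad\bP_I=\bigotimes_{i\in I}\bP_i.$$

\begin{defn}
For a topological $G$-space $X$, let
$$\bB^*_G(X)\subset\prod_{I\subset[r]}\bV_I\otimes\bA^*_{G/G_I}(X^I)$$
be the vertex subalgebra of families $(a_I)$ such that
$$a_I|_{X^{I\cup i}}=\epsilon_i(a_{I\cup i})\qquad\text{whenever } i\notin I.$$
Both sides lie in $\bV_I\otimes H^*(BG_i)\otimes\bA^*_{G/G_{I\cup i}}(X^{I\cup i})$, by (\ref{kunneth}).
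\end{defn}

We now come to the main result.

\begin{thm}\label{main}
Let $G$ be a compact connected Lie group.
\begin{enumerate}[(a)]
\item For every $G$-space $X$ there is a natural graded linear isomorphism
\begin{equation}\label{sum}
\bB^*_G(X)\cong\bigoplus_{I\subset[r]}\bP_I\otimes\bA^*_{G/G_I}(X^I).
\end{equation}
The functor $\bB^*_G$ is invariant under weak equivariant homotopy equivalence, has Mayer--Vietoris sequences, and takes disjoint unions to products in each weight. Its weight zero part is $H^*_G$.
\item For every $G$-manifold $M$ there is a natural isomorphism of vertex algebras
$$\bH^*_G(M)\cong\bB^*_G(M),$$
preserving degree and weight.
\end{enumerate}
\end{thm}

\begin{proof}
Use the decomposition of each $\bH^*_{G_i}(pt)$ to write $a_I=\sum_{J\subset I}a_{I,J}$, where
$$a_{I,J}\in\bP_J\otimes H^*(BG_{I\setminus J})\otimes\bA^*_{G/G_I}(X^I)=\bP_J\otimes\bA^*_{G/G_J}(X^I).$$
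The equations defining $\bB^*_G(X)$ say exactly that $a_{I,J}=a_{J,J}|_{X^I}$ for all $J\subset I$. Hence $(a_I)\mapsto(a_{I,I})$ is an isomorphism (\ref{sum}). The rest of (a) follows from Lemma \ref{axioms}.

For $a\in\bH^*_G(M)$, let $a_I$ be its image under
$$\bH^*_G(M)\to\bH^*_G(M^I)=\bV_I\otimes\bH^*_{G/G_I}(M^I)\xrightarrow{1\otimes\ch_{G/G_I}}\bV_I\otimes\bA^*_{G/G_I}(M^I).$$
By naturality and Lemma \ref{character}(a), the family $(a_I)$ lies in $\bB^*_G(M)$. We obtain a vertex algebra homomorphism $\bH^*_G(M)\to\bB^*_G(M)$. Each component $a\mapsto a_{I,I}$ is a composite of morphisms of theories. By Lemma \ref{compare}, it suffices to prove bijectivity for $M=G/H$.

Let $J$ be the set of $i$ with $G_i\subset H$. Since the $G_i$ are normal, $M^I=M$ if $I\subset J$, and $M^I$ is empty otherwise. A family in $\bB^*_G(M)$ is then freely determined by $a_J$. Our map becomes
$$1\otimes\ch_{G/G_J}:\ \bV_J\otimes\bH^*_{G/G_J}(M)\to\bV_J\otimes\bA^*_{G/G_J}(M),$$
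which is bijective by Lemma \ref{character}(b).
\end{proof}

\begin{example}
If $G$ is semisimple, then $\bA^*_G=H^*_G$, and
$$\bH^*_G(M)\cong\bigoplus_I\bP_I\otimes H^*_{G/G_I}(M^I).$$
For simple $G$ this is the formula of \cite{LLSIII}.

If $T$ is a circle, then $\cB_m(Y)$ has two pieces, and the part of $\bA^*_T(Y)$ of positive weight is $R_+\otimes H^*(Y^T)$, where $R=\C[\gamma,\partial\gamma,\dots]$. So for $G=U(n)$ with $n\geq2$, the space $\bH^*_G(M)$ is
$$H^*_G(M)\ \oplus\ R_+\otimes H^*_{SU(n)}(M^T)\ \oplus\ \bP_1\otimes H^*_T(M^{SU(n)})\ \oplus\ \bP_1\otimes R_+\otimes H^*(M^G).$$
\end{example}

\section{Localization and arc spaces}\label{sec:app}

In this section all manifolds are compact. We first determine which maps the chiral theory can tell from isomorphisms.

\begin{thm}\label{detect}
A smooth equivariant map $f:M\to N$ induces an isomorphism on $\bH^*_G$ if and only if $f^*:H^*_G(N^I)\to H^*_G(M^I)$ is an isomorphism for every $I\subset[r]$.
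\end{thm}

\begin{proof}
We have $H^*_G(M^I)=H^*(BG_I)\otimes H^*_{G/G_I}(M^I)$. Each $\bP_i$ is nonzero, since it contains the Virasoro class \cite{LL}. So the condition is necessary, by (\ref{sum}).

For the converse we treat each summand of (\ref{sum}) separately. By Lemma \ref{axioms}(a), it suffices to show that if $f$ induces an isomorphism on $H^*_G$, then so does $M^K\to N^K$ for every subtorus $K\subset T$.

Let $\Sigma\subset\C[\fg]^G$ be the multiplicative set of homogeneous polynomials which do not vanish identically on $\fk$. If $K\not\subset G_x$, some element of $\Sigma$ vanishes on $\fg_x$. To see this, choose a Cartan subalgebra $\fa\subset\fg$ containing a Cartan subalgebra $\fa_x$ of $\fg_x$. Take a linear form on $\fa$ which vanishes on $\fa_x$ but not on $\fk$, and multiply its Weyl group translates. The product lies in $\Sigma$ because $\fk$ is central. The classical localization theorem \cite{Q} now gives $\Sigma^{-1}H^*_G(M)\cong\Sigma^{-1}H^*_G(M^K)$, and likewise for $N$.

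Write $G=K\times L$. The kernel and cokernel of $H^*_G(N^K)\to H^*_G(M^K)$ have the form $\C[\fk]\otimes Q$, with $Q$ a graded $H^*(BL)$-module. Looking at the terms of lowest degree in $Q$ shows that elements of $\Sigma$ act injectively on such a module. Since the kernel and cokernel vanish after inverting $\Sigma$, they are zero.
\end{proof}

Classical localization to $M^G$ fails for every nonabelian $G$. For instance, the flag manifold has no fixed points, and yet $H^*(BG)$ injects into its equivariant cohomology. The chiral theory has no such defect.

\begin{thm}\label{local}
Let $G$ be any compact connected Lie group, and let $M$ be a compact $G$-manifold.
\begin{enumerate}[(a)]
\item There is a nonzero $u\in\bH^*_G(pt)$ all of whose modes annihilate the kernel and cokernel of $\bH^*_G(M)\to\bH^*_G(M^G)$.
\item The map $\bH^*_G(pt)\to\bH^*_G(M)$ is injective if and only if $M^G$ is nonempty.
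\item The bigraded $\bH^*_G(pt)$-module $\bH^*_G(M)$ determines every Betti number of $M^G$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $F=M^{G'}$, so that $F^T=M^G$, and let $R=\cO(J_\infty\ft)$. Cover $F$ by a tubular neighborhood $U$ of $F^T$ and finitely many tubes $V_j$ around orbits $T/H_j$ with $H_j\neq T$. Choose nonzero $\chi_j\in\ft^*$ vanishing on $\fh_j$, and put
$$f_k=\prod_j\partial^k\gamma^{\chi_j}\in R.$$
By (\ref{orbit}), the $j$th factor vanishes in $\bA^*_T(V_j)$. Using relative cup products, we see that $f_k$ vanishes on $V=\bigcup V_j$, hence also on $U\cap V$. By the Mayer--Vietoris sequence, $f_k^2$ kills the kernel and cokernel of
\begin{equation}\label{res}
\bA^*_T(F)\to\bA^*_T(F^T)=R\otimes H^*(M^G).
\end{equation}
Since $\partial$ acts on this kernel and cokernel, their annihilators are differential ideals. So they are also killed by all derivatives of $f_k^2$.

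Let $\bL_i\in\bP_i$ be the Virasoro class. It is nonzero, and $\bL_i(1)$ is the weight operator on $\bH^*_{G_i}(pt)$ \cite{LL,LLSII}. Put
$$u=\bL_1\otimes\cdots\otimes\bL_r\otimes f_0^2.$$
The families $(a_I)\in\bB^*_G(M)$ with $a_I=0$ for $I\neq[r]$ form an ideal $\cI=\bP_{[r]}\otimes\bA^*_T(F)$, which contains the image of $u$. Restriction to $M^G$ applies (\ref{res}) to the component $a_{[r]}$. On this component,
$$u(n)=\sum_{k\geq0}(\bL_1\otimes\cdots\otimes\bL_r)(n+k)\otimes\frac{\partial^k(f_0^2)}{k!}.$$
Hence $u(n)$ kills the kernel of restriction, and maps $\bH^*_G(M^G)$ into the image of $\cI$. This proves (a). If $M^G$ is empty, it follows that $u=u(-1)1$ maps to zero. If there is a fixed point, restriction to it splits the map in (b). This proves (b).

The ideal $\cI$ is the image of $\bL_1(1)\cdots\bL_r(1)$, so it is determined by the module structure. The polynomials $f_0$ and $f_1$ have no common factor. Hence (\ref{res}) becomes bijective after localizing at any principal prime ideal of the factorial ring $R$. The intersection of all these localizations of $\cI$, taken inside $\cI\otimes_R\mathrm{Frac}(R)$, is therefore the free module $\bP_{[r]}\otimes R\otimes H^*(M^G)$. Its bigrading is determined by that of $\cI$. Its character lies in the integral domain $\Z((z))[[q]]$, where $z$ records degree and $q$ records weight. Dividing by the character of $\bP_{[r]}\otimes R$ gives the Poincar\'e polynomial of $M^G$.
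\end{proof}

Next we adapt Quillen's description of the spectrum of equivariant cohomology \cite{Q}. For an arc $p\in\ft[[t]]$, let $K(p)$ be the smallest subtorus whose Lie algebra contains the coefficients of $p$. A $\C$-algebra homomorphism $\phi:\bH^{ev}_T(M)\to\C$ on the even part gives a homomorphism
$$H^{ev}_T(M)\to\C[[t]],\qquad a\mapsto\phi(e^{t\partial}a),$$
that is, an arc on $\mathrm{Spec}\,H^{ev}_T(M)$.

\begin{thm}\label{arcs}
For a compact $T$-manifold $M$, the map
$$\mathrm{Spec}\,\bH^{ev}_T(M)\to J_\infty\,\mathrm{Spec}\,H^{ev}_T(M)$$
is bijective on $\C$-points. Both sets of points are identified with the set of pairs $(p,C)$, where $p\in\ft[[t]]$ and $C$ is a component of $M^{K(p)}$.
\end{thm}

\begin{proof}
Given $(p,C)$, choose an equivariant map $T/K(p)\to C$. Pull back along it and evaluate at $p$, using (\ref{orbit}). This defines a point $\phi_{p,C}$, which by homotopy invariance does not depend on the choice.

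Cover $M$ by finitely many tubes around orbits $T/H_j$. The restriction maps $\bH^{ev}_T(M)\to\cO(J_\infty\fh_j)$ are surjective, and the product of their kernels is zero. So every homomorphism to a domain factors through one of them. Thus every $\C$-point of the left side is some $\phi_{p,C}$. The same argument in weight zero, with the domain $\C[[t]]$, shows that every arc is the image of some $\phi_{p,C}$.

It remains to recover $(p,C)$ from the arc. Restricting to $H^*(BT)$ recovers $p$. Let $K=K(p)$. By classical localization, some $a\in H^{ev}_T(M)$ restricts to a polynomial $f$ on $C$ and to zero on the other components of $M^K$, where $f$ is a product of integral characters which are nonzero on $\fk$. By minimality of $K$, none of these characters vanishes on $p$, so $f(p(t))\neq0$. Hence $a$ separates the arc of $(p,C)$ from the arcs of all other pairs $(p,C')$.
\end{proof}

\begin{example}
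Let $X$ be the toric variety of a finite simplicial fan with rays indexed by $i$, and let $T$ be its compact torus. It need not be smooth or compact. We claim that
$$\bA^*_T(X)=\C[\partial^kv_i\mid k\geq0]\big/\big(\partial^{k_1}v_{i_1}\cdots\partial^{k_s}v_{i_s}\mid i_1,\dots,i_s\text{ do not span a cone}\big),$$
where each $v_i$ has degree two. This is the reduced arc algebra of the Stanley--Reisner ring.

Indeed, the affine chart of a cone $\tau$ retracts onto an orbit whose isotropy algebra is the span of $\tau$. By (\ref{orbit}), its algebra is $\C[\partial^kv_i\mid i\in\tau]$. Consider the Mayer--Vietoris spectral sequence for the charts of the maximal cones. Its first page is a direct sum over monomials whose support is a cone. Each summand is the cochain complex of the full simplex on the maximal cones containing that support. So the second page is concentrated in the first column, and has these monomials as a basis.
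\end{example}

We close with a comment on the coefficients. The definition of $\bB^*_G$ uses only two facts about $\bH^*_{G_i}(pt)$: its part of positive weight is an ideal, and the quotient is $H^*(BG_i)$. Any vertex algebra with these properties and with the same finiteness in degree and weight gives a functor as in Theorem \ref{main}(a). The existence of a Borel model therefore places no further constraint on the point algebra of a simple group. A geometric interpretation of the classes found in \cite{L} will have to come from another source.

\section{Appendix}

We prove Lemma \ref{compare}, using an equivariant form of an argument of Bredon \cite{B}. Call a $G$-manifold \emph{good} if the given morphism is bijective on all of its invariant open subsets.

Suppose that $\mathcal U$ is a family of invariant open subsets of $M$ which is closed under pairwise intersection and gives a basis of the topology of $M/G$. Suppose also that the morphism is bijective on each member of $\mathcal U$. We claim that $M$ is good.

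By the five lemma and induction, the morphism is bijective on finite unions of members of $\mathcal U$. Given an invariant open set $U$, choose a proper invariant function $\varphi:U\to[0,\infty)$. For each $n\geq0$, choose a finite union $U_n$ of members of $\mathcal U$ with
$$\varphi^{-1}[n,n+1]\subset U_n\subset\varphi^{-1}(n-\tfrac12,n+\tfrac32).$$
The sets $\bigcup U_{2n}$ and $\bigcup U_{2n+1}$ cover $U$. These two sets and their intersection are countable disjoint unions of finite unions of members of $\mathcal U$. So the morphism is bijective on all three, and hence on $U$. This proves the claim.

In particular, a manifold which is covered by good invariant open sets is good. By the slice theorem, it is enough to show that each tube $G\times_HV$ is good, where $V$ is an orthogonal representation of $H$. We use induction on the dimension of $H$, and then on its number of components.

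Write $V=V^H\oplus V'$. The open set
$$O=G\times_H\big(V^H\times(V'\setminus0)\big)$$
is covered by tubes for proper closed subgroups of $H$, so it is good. Let $\mathcal U$ consist of the invariant open subsets of $O$, together with the sets $G\times_H(C\times B)$, where $C\subset V^H$ is open and convex and $B\subset V'$ is an open ball centered at the origin. Each nonempty set of the second kind is equivariantly homotopy equivalent to $G/H$. So $\mathcal U$ satisfies the hypotheses of the claim, and the tube is good.

If the stabilizers of $M$ lie in a closed normal subgroup, the same is true of every manifold used in this argument. This gives the second statement. $\Box$

\begin{thebibliography}{LLSIII}

\bibitem[B]{B} G. Bredon, \emph{Topology and Geometry}, Graduate Texts in Mathematics 139, Springer, 1993.

\bibitem[D]{D} J. Dupont, \emph{Curvature and Characteristic Classes}, Lecture Notes in Mathematics 640, Springer, 1978.

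\bibitem[FF]{FF} B. Feigin and E. Frenkel, \emph{Semi-infinite Weil complex and the Virasoro algebra}, Comm. Math. Phys. 137 (1991), 617--639.

\bibitem[GGK]{GGK} V. L. Ginzburg, V. Guillemin and Y. Karshon, \emph{Assignments and abstract moment maps}, arXiv:math/9904117.

\bibitem[GSZ]{GSZ} V. Guillemin, S. Sabatini and C. Zara, \emph{Polynomial assignments}, arXiv:1303.0312.

\bibitem[GS]{GS} V. Guillemin and S. Sternberg, \emph{Supersymmetry and Equivariant de Rham Theory}, Springer, 1999.

\bibitem[J]{J} D. Joyce, \emph{Ringel--Hall style vertex algebra and Lie algebra structures on the homology of moduli spaces}, preprint.

\bibitem[LL]{LL} B. Lian and A. Linshaw, \emph{Chiral equivariant cohomology I}, Adv. Math. 209 (2007), 99--161.

\bibitem[LLSII]{LLSII} B. Lian, A. Linshaw and B. Song, \emph{Chiral equivariant cohomology II}, Trans. Amer. Math. Soc. 360 (2008); arXiv:math/0607223.

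\bibitem[LLSIII]{LLSIII} B. Lian, A. Linshaw and B. Song, \emph{Chiral equivariant cohomology III}, Amer. J. Math. 132 (2010); arXiv:0705.0207.

\bibitem[L]{L} A. Linshaw, \emph{Chiral equivariant cohomology of a point: a first look}, Comm. Math. Phys. 306 (2011); arXiv:1007.3015.

\bibitem[MSV]{MSV} F. Malikov, V. Schechtman and A. Vaintrob, \emph{Chiral de Rham complex}, Comm. Math. Phys. 204 (1999), 439--473.

\bibitem[Q]{Q} D. Quillen, \emph{The spectrum of an equivariant cohomology ring I, II}, Ann. of Math. 94 (1971), 549--602.

\end{thebibliography}

\end{document}
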